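\documentclass[english,a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algo2e,ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HP}{\textsc{HiddenPermutation}}
\newcommand{\LO}{\textsc{LeadingOnes}}

\begin{document}

\title{Sharp Bounds for a Permutation-Based Variant of Mastermind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \HP{} game, known in black-box optimization as \LO{}, one has to find a string $z$ of length $n$ and an ordering $\pi$ of its positions. A guess is answered by the number of positions, taken in the order $\pi$, that precede its first error. For binary strings, Afshani, Agrawal, Doerr, Doerr, Larsen, and Mehlhorn showed that the deterministic query complexity is $\Theta(n\log n)$ and the randomized one is $\Theta(n\log\log n)$.

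We determine both quantities up to a linear term. They are
\[
\tfrac12\, n\log_2 n\pm O(n)\qquad\text{and}\qquad n\log_{3/2}\log_2 n\pm O(n).
\]
We obtain the same precision for every number $k\ge2$ of colors, with an error term that does not depend on $k$. The deterministic complexity is $kn+\frac12n\log_2n\pm O(n)$ and, with $\kappa=\min\{k,n\}$, the randomized complexity is
\[
\frac{kn}{2}+n\log_2\log_2\kappa+n\log_{3/2}\frac{\log_2 n}{\log_2\kappa}\pm O(n).
\]
\end{abstract}

\section{Introduction}

The query complexity of a guessing game is the number of questions that an optimal player needs to find the secret. When the questions are evaluations of an objective function, it bounds what any black-box optimization heuristic can achieve on that function. We study this quantity for one of the standard benchmarks of the area. Its order of growth is known, and we ask for its precise asymptotics.

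\subsection{Problem Description and Summary of Main Results}

Write $[n]=\{1,\dots,n\}$ and $[0..n]=[n]\cup\{0\}$, and let $n,k\ge2$. In the \HP{} problem with $n$ positions and $k$ colors, the secret consists of a string $z\in\Z_k^n$ and a permutation $\pi$ of $[n]$. A query $x\in\Z_k^n$ receives the \emph{score}
\[
f(x)=f_{z,\pi}(x):=\max\{s\in[0..n]\mid x_{\pi(j)}=z_{\pi(j)}\text{ for all }j\le s\}.
\]
Let $D(n,k)$ be the least worst-case number of queries with which a deterministic strategy identifies $(z,\pi)$. Let $R(n,k)$ be the least worst-case expected number of queries with which a randomized strategy does so.

Afshani et al.~\cite{AAD19} proved $D(n,2)=\Theta(n\log n)$ and $R(n,2)=\Theta(n\log\log n)$. To our knowledge these are the best bounds to date. Let $\log$ denote the binary logarithm, and put
\[
\Lambda(n,k):=\log\log\kappa+\log_{3/2}\frac{\log n}{\log\kappa},\qquad\text{where }\kappa=\min\{k,n\}.
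\]
We prove that for all $n,k\ge2$,
\begin{enumerate}
\item[(1)] $D(n,k)=kn+\frac12n\log n\pm O(n)$, see Section~\ref{sec:det}, and
\item[(2)] $R(n,k)=\frac12kn+n\Lambda(n,k)\pm O(n)$, see Sections~\ref{sec:upper} and~\ref{sec:lower}.
\end{enumerate}
All implied constants in this paper are absolute. Both strategies run in time polynomial in $n$ and $k$.

For the original binary game, (1) says that binary search is off by a factor of two. Statement (2) reads
\[
R(n,2)=n\log_{3/2}\log n\pm O(n)=(1.7095\ldots+o(1))\,n\log\log n .
\]
This formula remains valid if the player only has to succeed with some fixed probability (Corollary~\ref{cor:mc}). The base $3/2$ comes from a birthday phenomenon, explained in Section~\ref{sec:view}.

Our lower bounds already hold for the task of querying $z$. Hence (2) also gives the unrestricted black-box complexity of \LO{}. We do not determine the linear terms.

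\subsection{Origin of the Problem and Related Work}

The functions $f_{z,\pi}$ arise from the \LO{} benchmark by reordering the positions and renaming the colors. Droste, Jansen, and Wegener~\cite{DJW06} introduced black-box complexity and showed that it is $n/2\pm o(n)$ when $k=2$ and $\pi$ is known. For unknown $\pi$, binary search needs $n\log n+O(n)$ queries. Doerr and Winzen~\cite{DW12} lowered this to $O(n\log n/\log\log n)$ by randomization, and the orders of growth were settled in~\cite{AAD13,AAD19}. Restricted classes of algorithms can need quadratically many queries~\cite{LW12,DL16}; see~\cite{Doe18} for a survey. The version with more than two colors serves as a benchmark for estimation-of-distribution algorithms~\cite{BDK23,AW25}.

Several of our tools come from Afshani et al.~\cite{AAD19}. They describe the player's knowledge by candidate sets, shrink many disjoint candidate sets with one query, and move these sets through levels of doubly exponentially decreasing size. Their randomized lower bound, like ours, uses that many candidate sets are forced to be disjoint. Their adversary, if run to the end of the game, already gives the lower bound in~(1) for $k=2$, and we only add the colors to it.

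The new parts are the two strategies and the sharp randomized lower bound. The potential function of~\cite{AAD19} limits what one query can reveal. To obtain the constant, we also account for the delay that large candidate sets impose on the rest of the search.

Two further ideas have earlier sources. Scanning the parts of a set one by one, so that the expensive answer occurs once per level, is familiar from the pricing algorithm of Kleinberg and Leighton~\cite{KL03}. The weights in Lemma~\ref{lem:info} are those of a universal code for the integers in the sense of Elias~\cite{Eli75}.

\section{Preliminaries}\label{sec:prelim}

We call the arguments of $\pi$ \emph{indices} and its values \emph{positions}. Both of our strategies are instances of one scheme, which runs a separate search for each $\pi(j)$ and lets these searches share queries.

A \emph{plan} for index $j$ starts from a set $W\ni\pi(j)$ and shrinks it by adaptively chosen \emph{tests} $F\subseteq W$. A test is \emph{positive} if $\pi(j)\in F$, and then $W$ becomes $F$. Otherwise it is \emph{negative}, and $W$ becomes $W\setminus F$. The plan declares each test in advance to be \emph{solo} or \emph{shared}. After finitely many tests it must reach $W=\{\pi(j)\}$ and from some point on propose only the empty shared test.

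The run of a plan is divided into \emph{turns}: every negative shared test ends a turn. The \emph{cost} of the run is the number of all other tests, that is, of solo tests and positive shared tests.

Algorithm~\ref{alg:scheme} combines $n$ plans. We write $W_j$ for the current set of plan $j$. An iteration of the for-loop is a \emph{stage}, and an iteration of the outer repeat-loop is a \emph{round}. Outside the inner loop, $B_t$ denotes the last value assigned to it in round $t$.

\begin{algorithm2e}[t]
Choose an initial string $y$ and query $f(y)$\;
\For{$l=1,\dots,n$}{
  $t\leftarrow0$; $B_0\leftarrow[n]$\;
  \Repeat{exactly one of $f(x)$ and $f(y)$ equals $l-1$}{
    $t\leftarrow t+1$; let $c\in[k-1]$ satisfy $c\equiv t\pmod{k-1}$\;
    \Repeat{$f(x)\ge l-1$}{
      Carry out solo tests until every plan $j<l$ has a shared test $F_j$ pending\;
      $B_t\leftarrow\bigcup_{j<l}(W_j\setminus F_j)$\;
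      Query the string $x$ with $x_p=y_p$ for $p\in B_t$ and $x_p=y_p+c$ otherwise\;
      \If{$f(x)<l-1$}{report ``positive'' to plan $f(x)+1$\;}
    }
    Report ``negative'' to all plans $j<l$\;
  }
  \If{$f(y)=l-1$}{$y\leftarrow x$\;}
  $r_l\leftarrow\max\{0,t-k+1\}$; start plan $l$ on $W_l\leftarrow B_{r_l}\setminus B_t$\;
}
\caption{The scheme underlying both strategies.}
\label{alg:scheme}
\end{algorithm2e}

The \emph{delay} $\beta_l$ is the number of rounds $t\ge1$ of stage $l$ with $\pi(l)\in B_t$. The \emph{offset} $d_l\in[0..k-1]$ is the value of $z_{\pi(l)}-y_{\pi(l)}$ at the beginning of stage $l$.

\begin{lemma}\label{lem:scheme}
Algorithm~\ref{alg:scheme} identifies the secret. In every round, each plan started so far completes exactly one turn. Stage $l$ has $T_l=\beta_l+G_l$ rounds. Here $G_l=1$ if $d_l=0$, and otherwise $G_l$ is the element of $[k-1]$ with $\beta_l+G_l\equiv d_l\pmod{k-1}$. The number of queries is at most $1+\sum_lT_l$ plus the total cost of the plans.
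\end{lemma}

\begin{proof}
We maintain the following invariant during stage $l$: $f(y)\ge l-1$, and the sets $W_j$ with $j<l$ are pairwise disjoint and satisfy $\pi(j)\in W_j$.

A solo test $F$ of plan $j$ takes one query. Change the entries of $y$ in $F$; the score is $j-1$ if and only if the test is positive. The string $x$ in the inner loop is wrong at $\pi(j)$, for $j<l$, if and only if $F_j$ is positive. So all reports are correct. Every query of a round other than the last one is charged to a solo test or to a positive shared test, and the last one ends a turn of every plan.

Consider the end of round $t$, when $B_t=\bigcup_{j<l}W_j$. If $\pi(l)\in B_t$, then $x$ and $y$ agree at $\pi(l)$ and the stage continues. If $\pi(l)\notin B_t$, the stage ends if and only if $d_l\in\{0,c\}$. The sets $B_t$ decrease and would eventually equal $\{\pi(1),\dots,\pi(l-1)\}$. This proves the formula for $T_l$.

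Since $G_l\le k-1$, we have $r_l\le\beta_l<T_l$. Thus $\pi(l)\in W_l$, and the invariant carries over. In the end $y=z$, and $W_1,\dots,W_n$ are disjoint non-empty subsets of $[n]$, hence singletons.
\end{proof}

For the lower bounds we require a strategy to continue until it has queried $z$. A strategy that identifies the secret can do this with one more query.

\section{Deterministic Complexity}\label{sec:det}

\begin{theorem}\label{thm:det}
For all $n,k\ge2$ we have $D(n,k)=kn+\frac12n\log n\pm O(n)$.
\end{theorem}

The upper bound rests on a trade-off. If a stage lasts $r$ extra rounds, then the next position was hidden in sets that had been shrinking for $r$ rounds. We design plans for which this saves $r$ tests later on.

For integers $0\le t\le m$ let
\[
g_m(t):=\lfloor\min\{t,m-t\}/7\rfloor,\qquad \ell_m(t):=2(m-t)+g_m(t),
\]
and let $\ell_m(t):=0$ for $t>m$. Note that $\ell_m(t+1)\le\ell_m(t)-1$ for $t<m$. A plan is \emph{$m$-fast} if $|W|\le2^{\ell_m(t)}$ holds after $t$ turns, for every $t\ge1$.

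\begin{lemma}\label{lem:full}
Every set of size at most $4^m$ has an $m$-fast plan of cost at most $m+103$.
\end{lemma}

\begin{proof}
Assume $m\ge1$. Call a word in $\{0,1\}^{2m}$ \emph{good} if, for every $t\in[0..m]$, its last $\ell_m(t)$ bits contain at least $m-t-100$ zeros. We first show that at least a quarter of all words are good.

A random word has at least $m$ zeros with probability at least $1/2$. Suppose that such a word violates the condition for some $t$. Then $u=\min\{t,m-t\}\ge1$. If $t\le m/2$, its first $2u-g_m(t)$ bits contain more than $u+100$ zeros. If $t>m/2$, its last $2u+g_m(t)$ bits contain fewer than $u-100$ zeros. In both cases, the number of zeros among at most $3u$ fixed bits deviates from its mean, in a fixed direction, by at least $99+u/14$. By Hoeffding's inequality this has probability at most
\[
\exp\bigl(-2(99+u/14)^2/(3u)\bigr)\le e^{-9-u/294}.
\]
The sum over $t$ is at most $588e^{-9}<1/4$, as required.

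The plan halves $W$ twice by solo tests and assigns distinct good words to the at most $4^{m-1}$ remaining positions. It then reads the word of $\pi(j)$ from left to right, each time testing the set of positions whose next bit is $1$. In turn $t$ it uses solo tests while more than $\ell_m(t)$ bits are unread, and shared tests afterwards. Once all bits are read, it proposes the empty shared test. This plan is $m$-fast.

Its cost is $2m+2$ minus the number of zeros read by shared tests. Let $t\in[m]$ be the last turn in which a solo test reads a bit; turn $1$ is such a turn. Each earlier turn ended with a zero read by a shared test. The last $\ell_m(t)$ bits are all read by shared tests, and they contain at least $m-t-100$ further zeros. So the cost is at most $2m+2-(m-101)$.
\end{proof}

\begin{lemma}\label{lem:part}
Let $r\in[0..m]$. Every set of size at most $2^{\ell_m(r)}$ has an $m$-fast plan of cost at most $m-r+103$.
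\end{lemma}

\begin{proof}
Let $a=g_m(r)$ and $m'=m-r-a\ge0$, so that $2^{\ell_m(r)}=8^a4^{m'}$. Do the following $a$ times: split $W$ as evenly as possible into eight parts, and propose them as shared tests until one is positive. This costs $a$, completes at most $7a\le r$ turns, and leaves at most $4^{m'}$ positions. Continue with the plan of Lemma~\ref{lem:full} for $m'$. The total cost is at most $a+m'+103=m-r+103$.

After $t\le r$ turns we have $|W|\le2^{\ell_m(r)}\le2^{\ell_m(t)}$. After $t>r$ turns, the second plan has completed at least $t-r$ turns, so $|W|\le2^{\ell_{m'}(t-r)}$. Finally $\ell_{m'}(t-r)\le\ell_m(t)$, because $t-r\le t$ and $m'-(t-r)\le m-t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For the \emph{upper bound} let $m=\lceil\frac12\log n\rceil$. We run Algorithm~\ref{alg:scheme} with $m$-fast plans, chosen inductively. We claim that when plan $l$ starts, $r=r_l$ satisfies
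\[
r<m\qquad\text{and}\qquad|W_l|\le2^{\ell_m(r)+1}.
\]
For $r=0$ this holds because $n\le4^m$. Let $r\ge1$. After round $r$ of stage $l$, plan $j$ has completed at least $r+(l-1-j)$ turns. If it has completed $m$ turns, its set is a singleton and contributes nothing to $W_l=B_r\setminus B_{T_l}$. Therefore
\[
1\le|W_l|\le\sum_{t=r}^{m-1}2^{\ell_m(t)}\le2^{\ell_m(r)+1},
\]
which proves the claim.

Plan $l$ halves $W_l$ by one solo test and then follows Lemma~\ref{lem:part}. It costs at most $m-r+104$, while $T_l\le k-1+r$. By Lemma~\ref{lem:scheme}, at most $1+n(k+m+103)$ queries are asked.

For the \emph{lower bound} we extend the adversary of~\cite{AAD19}. Suppose that the positions and colors of the first $s$ indices have been fixed, that all answers so far are consistent with every completion, and that $N=n-s\ge2$ positions are free. A query that is wrong at a fixed position is answered truthfully and not counted. The other queries are treated in three phases.

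The first $k-1$ queries receive the answer $s$. For every free position $p$, the adversary then picks a color $y_p$ that none of them used at $p$.

Let $V$ be the set of free positions. Each of the next $\lfloor\log N\rfloor-1$ queries splits $V$ into the positions where it agrees with $y$ and those where it does not. The adversary replaces $V$ by the larger part. It answers $s+1$ if this is the agreeing part, and $s$ otherwise. At least two positions $p,p'$ remain. The adversary fixes $\pi(s+1)=p$, $z_p=y_p$, and $\pi(s+2)=p'$. Every query answered by $s+1$ so far has color $y_{p'}$ at $p'$.

Each of the next $k-2$ queries receives $s+1$ if it is correct at $p$, and $s$ otherwise. Some color other than $y_{p'}$ is used at $p'$ by none of them. The adversary takes it as $z_{p'}$.

All answers are again consistent with every completion, and $2k-4+\lfloor\log N\rfloor$ queries have been spent on two indices. If a single index is left in the end, the first phase forces $k-1$ more queries. None of these queries has score $n$. Summing over $N=n,n-2,\dots$ gives at least $kn+\frac12\log n!-O(n)$ queries.
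\end{proof}

\section{The Randomized Strategy}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For all $n,k\ge2$ we have $R(n,k)\le\frac12kn+n\Lambda(n,k)+O(n)$.
\end{theorem}

\subsection{A High Level View}\label{sec:view}

We begin with an informal calculation. A plan can split a set of size $vn$ into $b$ random parts and propose them one after another as shared tests. This divides the size by $b$ at cost one, but it takes about $b$ rounds. A new plan starts every $\Theta(k)$ rounds, so about $1+b/k$ sets of this size exist at a time. The next position lies in one of them with probability about $v(1+b/k)$, and it is then delayed by about $b$ rounds. To keep the expected delay bounded we need
\[
vb(1+b/k)\lesssim1 .
\]
For $v\ge1/k$ this allows $b\approx1/v$, which doubles $\log(1/v)$. For smaller $v$ it allows only $b\approx\sqrt{k/v}$, which multiplies $\log(1/v)$ by roughly $3/2$. These two regimes give the two terms of $\Lambda(n,k)$.

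\subsection{The Plans}

Let $\psi(u):=\min\{u,(u+\log k)/2\}$, and define
\[
u_0:=1,\qquad u_i:=u_{i-1}+\psi(u_{i-1}),\qquad b_i:=\bigl\lceil2^{1+\psi(u_{i-1})}\bigr\rceil .
\]
Let $h\ge1$ be minimal with $u_h\ge\log n$. The sequence $(u_i)$ doubles as long as it is at most $\log k$, and it always grows by a factor of at least $3/2$. Hence $h\le\Lambda(n,k)+2$.

Put $P_i:=b_1\cdots b_i$ and $t_i:=b_1+\dots+b_i$. Then $P_i\ge2^{u_i+i-1}$, and in particular $P_h\ge n$. Moreover $t_i\le3i\,2^{\psi(u_{i-1})}$, so the definition of $\psi$ gives $t_i(1+t_i/k)\le12i^22^{u_{i-1}}$. It follows that
\begin{equation}\label{eq:sum}
\sum_{i=1}^h\frac{t_i(1+t_i/k)}{P_{i-1}}\le\sum_{i\ge1}48\,i^22^{-i}=O(1).
\end{equation}

We run Algorithm~\ref{alg:scheme} with a uniformly random initial string. Independently, every position receives a uniformly random \emph{label} in $[b_1]\times\dots\times[b_h]$. All plans use the same labels. For $i=1,\dots,h$, plan $j$ finds the $i$th digit of the label of $\pi(j)$ by proposing the shared tests
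\[
\{p\in W\mid\text{the $i$th digit of the label of $p$ is }e\},\qquad e=1,2,\dots,b_i,
\]
until one is positive. Then it isolates $\pi(j)$ with at most $|W|-1$ solo tests.

\subsection{Delays}

Fix the secret, and recall the quantities $\beta_l$ and $G_l$ from Lemma~\ref{lem:scheme}.

\begin{lemma}\label{lem:G}
The variables $G_1,\dots,G_n$ are independent, identically distributed, and independent of the labels. They satisfy $k/4\le\E G_l\le k/2$.
\end{lemma}

\begin{proof}
Condition on the labels and on the initial entries of $y$ at $\pi(1),\dots,\pi(l-1)$. In stage $j$, scores matter only through $\min\{f,j\}$. So the conditioning determines $G_1,\dots,G_{l-1}$, the runs of the first $l-1$ plans, the delay $\beta_l$, and the amount added to $y_{\pi(l)}$ before stage $l$. The offset $d_l$ is still uniform. Thus $G_l$ equals $1$ with probability $1/k$ and is uniform on $[k-1]$ with the remaining probability. Its mean is $1/k+(k-1)/2$.
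\end{proof}

\begin{lemma}\label{lem:delay}
For every $l$ we have $\E\beta_l=O(1)$.
\end{lemma}

\begin{proof}
For $j<l$ let $A_j:=G_{j+1}+\dots+G_{l-1}$. Suppose $\beta_l\ge1$. After round $\beta_l$ of stage $l$ we have $\pi(l)\in W_j$ for some $j<l$, and plan $j$ has completed at least $A_j+\beta_l$ turns.

Let $i\in[h]$ be maximal such that the labels of $\pi(j)$ and $\pi(l)$ agree in the first $i-1$ digits. Before it completes turn $t_i$, plan $j$ has found $i$ digits, and for $i=h$ it has also isolated $\pi(j)$. By then it has discarded $\pi(l)$. Hence $A_j+\beta_l<t_i$.

Two labels agree in the first $i-1$ digits with probability $1/P_{i-1}$, and the $A_j$ are independent of the labels. Therefore
\[
\E\beta_l\le\sum_{i=1}^h\frac{t_i}{P_{i-1}}\,\E\bigl|\{j<l\mid A_j<t_i\}\bigr| .
\]
Extend $G_{l-1},G_{l-2},\dots,G_1$ by independent copies, and let $\nu$ be the least number of initial terms whose sum is at least $t_i$. Then $|\{j<l\mid A_j<t_i\}|\le\nu$. Wald's identity gives $\E\nu\cdot\E G_1\le t_i+k$, so $\E\nu\le4(1+t_i/k)$. Now apply~\eqref{eq:sum}.
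\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Plan $j$ has at most $h$ positive shared tests. It has at most as many solo tests as there are other positions with the label of $\pi(j)$, and the expected number of these is at most $n/P_h\le1$. By Lemmas~\ref{lem:scheme}, \ref{lem:G}, and~\ref{lem:delay}, the expected number of queries is at most
\[
1+\sum_{l=1}^n(\E\beta_l+\E G_l)+n(h+1)\le\tfrac12kn+n\Lambda(n,k)+O(n).
\]
This proves the theorem.\qed

\section{The Lower Bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For all $n,k\ge2$ we have $R(n,k)\ge\frac12kn+n\Lambda(n,k)-O(n)$.
\end{theorem}

\paragraph{Hard Distribution.}
We draw the secret uniformly at random. By averaging (Yao's principle~\cite{Yao77}), it suffices to bound the expected number of queries of a deterministic strategy that eventually queries $z$ on every secret.

A \emph{literal} is a pair of a position and a color. We identify a query $x$ with the set of literals $(p,x_p)$, and the secret with the sequence of literals $\lambda_j=(\pi(j),z_{\pi(j)})$. The score of $x$ is the largest $s$ with $\lambda_1,\dots,\lambda_s\in x$. Two literals \emph{conflict} if they have the same position and different colors. No query contains conflicting literals.

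\paragraph{The Block Game.}
Most of the proof concerns a shorter game. Let $L=2^M\ge2$ and $N\ge2L^2$. In the \emph{block game} there are $N$ positions, and the secret is a uniformly random sequence $\lambda_1,\dots,\lambda_L$ of literals with distinct positions. The game ends with the first score $L$. We consider deterministic strategies that reach this score on every secret, and we define them arbitrarily on sequences of answers that no secret produces.

In either game, time is counted in queries, and $\sigma_j$ is the time of the first score that is at least $j$. The \emph{$s$-capped run} is the run in which every query is answered by $\min\{f(x),s\}$. It depends only on $\lambda_1,\dots,\lambda_s$. The true run asks the same queries up to and including time $\sigma_{s+1}$.

\paragraph{Three Kinds of Queries.}
Let $j$ be an index. A query of score $j-1$ is
\begin{itemize}
\item a \emph{hit on $j$} if it comes after time $\sigma_j$;
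\item a \emph{repeat} if it comes before time $\sigma_j$ and an earlier query of score $j-1$ had the same color at position $\pi(j)$;
\item \emph{fresh} otherwise.
\end{itemize}

\begin{lemma}\label{lem:fresh}
In either game, the number of fresh queries of score $j-1$ is uniformly distributed on $[0..k-1]$.
\end{lemma}

\begin{proof}
Condition on $\lambda_1,\dots,\lambda_{j-1}$ and $\pi(j)$. Consider the queries answered by $j-1$ in the $(j-1)$-capped run, and list their colors at $\pi(j)$ in order of first appearance. All $k$ colors appear, since the strategy succeeds on every secret. The fresh queries of score $j-1$ correspond to the colors listed before the uniformly random color $z_{\pi(j)}$.
\end{proof}

Fresh queries account for the term $kn/2$. The other term comes from our main lemma.

\begin{lemma}\label{lem:main}
In the block game, the expected number of repeats and hits is at least $L(\Lambda(L,k)-O(1))$.
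\end{lemma}

\paragraph{Candidate Sets and Clocks.}
Fix a strategy for the block game. At any time, the \emph{candidate set} $V_j$ consists of the literals that lie in all queries so far of score at least $j$ and in none of score $j-1$. It contains $\lambda_j$ and only shrinks. Put $v_j:=|V_j|/N$. From time $\sigma_j$ on we have $v_j\le1$. As in~\cite{AAD19}, we use that
\begin{equation}\label{eq:disjoint}
\text{once $j$ has been hit, $V_j$ is disjoint from $V_1,\dots,V_{j-1}$.}
\end{equation}
Indeed, the hit contains $V_1,\dots,V_{j-1}$ and avoids $V_j$.

Let $J$ be uniform on $[L]$ and independent of the secret. Let $H$ be the number of hits on $J$, let $\rep_j$ be the number of repeats of score $j-1$, and put $\rho:=\E\rep_J$. Lemma~\ref{lem:main} states that
\begin{equation}\label{eq:goal}
\rho+\E H\ge\Lambda(L,k)-O(1).
\end{equation}

Number the queries after time $\sigma_J$ that have score at least $J-1$ by $1,2,\dots$, and call these numbers \emph{clock values}. The \emph{order} of a hit on $J$ is the number of binary digits of its clock value. So the order is at most $i$ if and only if the clock value is less than $2^i$. Let $w_1\le\dots\le w_H$ be the orders of the hits on $J$, and define
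\[
X_r:=\sum_{\nu\le r}(w_\nu+2\log w_\nu),\qquad X(i):=\sum_{\nu\,:\,w_\nu\le i}(w_\nu+2\log w_\nu).
\]
Finally, let $K:=\lfloor\log\min\{k,L\}\rfloor$.

\paragraph{Outline.}
Section~\ref{sec:info} shows that the first $r$ hits reveal little more than $X_r$ bits about $\pi(J)$. Section~\ref{sec:speed} shows that $V_J$ has to shrink quickly if it is not to obstruct later indices. Up to small errors, this gives $X(i)\ge i$ for $i\le K$ and $X(i)\ge2i-O(\log k)$ for $i\le M$. Section~\ref{sec:count} deduces that one hit can multiply $X_r$ by only about $2$ in the first range and about $3/2$ afterwards.

\subsection{The Information Gained from Hits}\label{sec:info}

\begin{lemma}\label{lem:info}
There is a random variable $\xi_0\ge0$ with $\E\xi_0=O(1+\rho)$ such that at every time from $\sigma_J$ on,
\[
\log(1/v_J)\le X_r+\xi_0,
\]
where $r$ is the number of hits on $J$ so far.
\end{lemma}

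\begin{proof}
Condition on $J=j$ and on all literals of the secret except $\lambda_j$. Then $\lambda_j$ is uniform on a set of at least $Nk/2$ literals. Let $g$ be the number of queries of score $j-1$ before $\sigma_j$. The \emph{pattern} at a time $\ge\sigma_j$ is $(g,\tau_1,\dots,\tau_r)$, where the $\tau_\nu$ are the clock values of the hits on $j$ so far.

A pattern defines a run, as follows. Among the queries containing $\lambda_1,\dots,\lambda_{j-1}$, declare that the first $g$ miss $\lambda_j$ and that the next one contains it. Declare that later ones miss it exactly at the clock values $\tau_1,\dots,\tau_r$. Any history with this pattern is an initial segment of this run, along which $V_j$ shrinks. So for any $\eta>0$, the values of $\lambda_j$ for which the pattern occurs together with $v_j\le\eta$ all lie in one set of size at most $\eta N$. This event therefore has probability at most $2\eta/k$.

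Given $u\ge0$, choose for each pattern
\[
\eta=2^{-u}\,(1+\lfloor g/k\rfloor)^{-2}\prod_{\nu\le r}2^{-w_\nu}w_\nu^{-2}.
\]
There are $2^{w-1}$ integers with $w$ binary digits, and $\zeta:=\sum_{w\ge1}w^{-2}<2$. Hence the sum of $2\eta/k$ over all patterns is at most $2^{1-u}\zeta\sum_{r\ge0}(\zeta/2)^r=O(2^{-u})$. So there is a random variable $U\ge0$ with $\E U=O(1)$ such that at all times from $\sigma_J$ on,
\[
\log(1/v_J)\le X_r+2\log(1+\lfloor g/k\rfloor)+U .
\]
Since $g\le k-1+\rep_J$, we may take $\xi_0=U+2\rep_J$.
\end{proof}

\subsection{Candidate Sets Must Shrink Quickly}\label{sec:speed}

A large set $V_j$ obstructs the search for $\lambda_{j+1}$, because no new colors have been tried at its positions. This yields the first bound.

\begin{lemma}\label{lem:first}
There is a random variable $\xi_1\ge1$ with $\E\xi_1=O(1+\rho)$ such that
\[
X(i)\ge i-2\log i-\xi_1\qquad\text{for all }i\in[K].
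\]
\end{lemma}

\begin{proof}
Let $i\in[K]$ and $t=2^{i-1}$. Let $\mathcal E_i$ be the event that $J<L$ and at least $t$ queries of score $J$ precede $\sigma_{J+1}$. By Lemma~\ref{lem:fresh}, it fails with probability at most $1/L+2^{i-1-K}$. So the number $Z$ of $i\in[K]$ for which $\mathcal E_i$ fails satisfies $\E Z\le2$. On $\mathcal E_i$, let $\theta_i$ be the value of $tv_J$ right after the $t$th of these queries. Otherwise let $\theta_i=0$.

We claim that $\E\theta_i\le1+4\rho$. Condition on $J=j<L$ and on $\lambda_1,\dots,\lambda_j$. If the $j$-capped run has fewer than $t$ answers $j$, then $\theta_i=0$. Otherwise let $V$ be the set $V_j$ after the $t$th such answer, and let $v=|V|/N$. Then $\theta_i\le tv$. If $|V|<2L$, then $tv\le1$.

If $|V|\ge2L$, at least $(|V|-L)(k-1)\ge|V|k/4$ possible values of $\lambda_{j+1}$ conflict with a literal of $V$. For each of these values, all $t$ queries have the same wrong color at $\pi(j+1)$, so $t-1$ of them are repeats. The conditional expectation of $\rep_{j+1}$ is thus at least $(t-1)v/4\ge(tv-1)/4$. Averaging proves the claim.

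Now suppose that $\mathcal E_i$ holds, and let $r$ be the number of hits on $J$ before the $t$th query of score $J$. That query has clock value $t-1+r$, or is the query at time $\sigma_J$. So the first $\min\{r,t\}$ hits have clock values below $2t=2^i$. If $r\ge t$, then $X(i)\ge t\ge i$. If $r<t$, Lemma~\ref{lem:info} gives $X(i)\ge X_r\ge\log(t/\theta_i)-\xi_0$. Using $\log a\le a$, we obtain in both cases
\[
X(i)\ge i-1-2\log i-\theta_i/i^2-\xi_0 .
\]
The events $\mathcal E_i$ decrease with $i$, so they hold exactly for $i\le K-Z$. For larger $i$ we use $X(i)\ge X(K-Z)$, where $X(0)=0$. The lemma follows with $\xi_1=1+\xi_0+Z+\sum_{i\le K}\theta_i/i^2$.
\end{proof}

The second bound reflects the joint effect of many large sets. For $i\in[0..M]$, cut $[L]$ into intervals of length $a=2^i$, the \emph{windows of scale $i$}. A window $\{b+1,\dots,b+a\}$ \emph{closes} at time $\sigma_{b+a}$. Its \emph{duration} is the number of queries of score at least $b$ up to that time.

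Let $j$ be an index in this window. From time $\sigma_j$ on, its \emph{weight} is $v_j$ if $j$ has been hit, and $v_j/a$ if not. We call $j$ \emph{$v$-heavy} if its weight is at least $v$ at all times from $\sigma_j$ to $\sigma_{b+a}$.

\begin{lemma}\label{lem:birthday}
Fix a window, an integer $m\ge1$, and reals $Q\ge m$ and $v>0$. The probability that the window has duration at most $Q$ and at least $2m$ indices that are $v$-heavy is at most $80Q/(m^3v)$.
\end{lemma}

\begin{proof}
Draw $\lambda_1,\dots,\lambda_L$ independently and uniformly from all $Nk$ literals. Their positions are distinct with probability at least $1/2$, and conditioned on this they have the distribution of the block game. It therefore suffices to prove the bound $40Q/(m^3v)$ for independent literals. The times $\sigma_j$ may now be infinite.

Condition on $\lambda_1,\dots,\lambda_b$ and discard the queries that miss one of them. These have known answers and do not affect the candidate sets of the window. The other queries form a deterministic strategy, which we continue arbitrarily if it runs out of queries. So we may assume $b=0$, and the duration is $\sigma_a$.

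For $s\in[a-1]$ let $\mathcal A_s$ be the event that $\sigma_s\le Q$ and that at time $\sigma_s$ at least $m$ indices $j\le s$ have weight at least $v$. Let $q=\lfloor m/4\rfloor$. We show that
\begin{equation}\label{eq:stuck}
\Pr[\mathcal A_s\text{ and }\sigma_{s+1}>\sigma_s+q]\ge\frac{mv}{8}\Pr[\mathcal A_s].
\end{equation}

Consider the $s$-capped run. Its history up to $\sigma_s$ decides $\mathcal A_s$. Condition on a history in $\mathcal A_s$, and fix a set $I\subseteq[s]$ of $m$ indices of weight at least $v$. Let $V_j^0$ be the set $V_j$ at time $\sigma_s$, and follow the quantity
\[
\Phi:=\sum_{j\in I}|V_j|/|V_j^0|,
\]
which starts at $m$.

A history of the capped run occurs if and only if $\lambda_j\in V_j$ for all $j\le s$. Given the history, these literals are therefore independent and uniform on their candidate sets. Suppose that the next query misses a fraction $\eps_j$ of $V_j$. The answer is $j-1$ with probability $p_j=\eps_j\prod_{j'<j}(1-\eps_{j'})$, and then $V_j$ loses the fraction $1-\eps_j$. The answer is at least $j$ with probability $\prod_{j'\le j}(1-\eps_{j'})$, and then $V_j$ loses the fraction $\eps_j$. Otherwise $V_j$ does not change. The expected fraction lost is $2p_j(1-\eps_j)\le2p_j$. Since $\sum_jp_j\le1$, one query decreases $\Phi$ by at most $2$ in expectation. At time $\sigma_s+q$ we thus have $\E\Phi\ge m/2$.

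Let $S=\bigcup_{j\in I}V_j$ at that time. Let $I'$ consist of the indices of $I$ that had been hit by time $\sigma_s$. By~\eqref{eq:disjoint} we have $|S|\ge\sum_{j\in I'}|V_j|$, and trivially $|S|\ge\frac1a\sum_{j\in I\setminus I'}|V_j|$. Adding these and using the weights at time $\sigma_s$ gives $2|S|\ge vN\Phi$. Hence $\E|S|\ge mvN/4$.

Every query answered by $s$ up to time $\sigma_s+q$ contains $S$. In particular the literals of $S$ have distinct positions. The literal $\lambda_{s+1}$ is independent of the capped run, so it conflicts with a literal of $S$ with probability $\frac{k-1}{kN}\E|S|\ge mv/8$. In that case none of those queries contains $\lambda_{s+1}$, and $\sigma_{s+1}>\sigma_s+q$. This proves~\eqref{eq:stuck}.

In any run, at most $1+Q/(q+1)\le5Q/m$ values of $s$ satisfy both $\sigma_s\le Q$ and $\sigma_{s+1}>\sigma_s+q$. Summing~\eqref{eq:stuck} therefore gives $\sum_s\Pr[\mathcal A_s]\le40Q/(m^2v)$. On the event in the lemma, at least $m$ heavy indices are at most $a-m$, so the $m$ events $\mathcal A_{a-m},\dots,\mathcal A_{a-1}$ all hold. Its probability is thus at most $40Q/(m^3v)$.
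\end{proof}

To apply this lemma we need bounds on durations. Let $Q_i$ be the duration of the window of scale $i$ that contains $J$. Let $H_i$ be the number of hits on $J$ before this window closes, and put $\gamma_i:=\rho+\E H_i$. The duration counts the closing query and, for each index of the window, at most $k-1$ fresh queries, its repeats, and its hits so far. Hence
\begin{equation}\label{eq:duration}
\E Q_i\le2^i(k+\gamma_i).
\end{equation}
The sequence $(\gamma_i)$ is non-decreasing. Let $i^*$ be the largest $i\in[0..M]$ with $\gamma_i\ge i$, and let $\gamma:=\gamma_{i^*}$. Then
\begin{equation}\label{eq:gamma}
\rho\le\gamma,\qquad i^*\le\gamma,\qquad\text{and}\qquad\gamma_i\le\gamma+i\quad\text{for all }i\in[0..M].
\end{equation}

\begin{lemma}\label{lem:second}
There is a random variable $\xi_2\ge1$ with $\E\xi_2=O(\gamma+\log k)$ such that
\[
X(i)\ge2i-36\log i-\xi_2\qquad\text{for all }i\in[M].
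\]
\end{lemma}

\begin{proof}
For $i\in[M]$, $a=2^i$, and $\theta\ge1$, put
\[
Q=\theta a(k+\gamma_i),\qquad v=\theta^5(k+\gamma_i)/a^2,\qquad m=\lceil a/\theta\rceil .
\]
Call $(i,\theta)$ \emph{bad} if $Q_i>Q$ or $J$ is $v$-heavy in its window of scale $i$. By~\eqref{eq:duration}, $Q_i>Q$ has probability at most $1/\theta$. If $\theta>a$, then $v>1$ and no index is heavy. If $\theta\le a$, Lemma~\ref{lem:birthday} bounds the probability that $Q_i\le Q$ and $J$ is heavy by $80Q/(m^3v)+2m/a\le84/\theta$. So $(i,\theta)$ is bad with probability at most $85/\theta$.

Let $U$ be the least integer $u\ge0$ such that no pair $(i,2^ui^2)$ with $i\in[M]$ is bad. Then $\Pr[U>u]=O(2^{-u})$, so $\E U=O(1)$. Define the non-decreasing function
\[
e(i):=\lceil U+3\log i+\log(k+\gamma+1)\rceil .
\]
For $\theta=2^Ui^2$, \eqref{eq:gamma} gives $\theta(k+\gamma_i)\le2^{e(i)}$. Therefore $Q_i\le2^{i+e(i)}$, and at some time between $\sigma_J$ and the closing of the window, the weight of $J$ is less than $2^{5e(i)-2i}$.

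Let $r$ be the number of hits on $J$ up to that time. Their clock values are less than $Q_i$, so $X_r\le X(i+e(i))$. If $r\ge1$, Lemma~\ref{lem:info} gives $X_r\ge2i-5e(i)-\xi_0$. If $r=0$, then $v_J<2^{5e(i)-i}$, and the same lemma gives $0\ge i-5e(i)-\xi_0$. In both cases
\[
X(i+e(i))\ge2i-10e(i)-2\xi_0 .
\]

Given $i\in[M]$, apply this to $i'=i-e(i)$ if $i'\ge1$. Since $i'+e(i')\le i$, we get $X(i)\ge2i-12e(i)-2\xi_0$. For $i'\le0$ this inequality is trivial. So we may take $\xi_2=12\bigl(U+1+\log(k+\gamma+1)\bigr)+2\xi_0$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:count}

The next lemma turns lower bounds on $X(i)$ into lower bounds on $H$. It involves no probability.

\begin{lemma}\label{lem:growth}
There is an absolute constant $C$ with the following property. Let $\alpha\in\{1,2\}$, $\mu=1+1/\alpha$, and $\xi\ge1$. Let $B$ be a positive integer such that $X(i)\ge\alpha i-36\log i-\xi$ for all $i\in[B]$, and let $r_0\in[0..H]$. If an integer $r\ge r_0$ satisfies $C\mu^{r-r_0}(X_{r_0}+\xi)\le B$, then $H\ge r$ and $X_r\le B$. In particular,
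\begin{equation}\label{eq:growth}
H\ge r_0+\log_\mu\frac{B}{X_{r_0}+\xi}-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $S_\nu=X_\nu+\xi\ge1$ and $w_{H+1}=\infty$. For $\nu\in[0..H]$ let $i=\min\{B,w_{\nu+1}-1\}$. Then $X(i)\le X_\nu$. So either $i=0$ or $\alpha i-36\log i\le S_\nu$, and in both cases $i\le S_\nu/\alpha+O(\sqrt{S_\nu})$.

Hence there is a constant $C_1\ge1$ such that $S_\nu\le B/C_1$ implies $i<B$. In that case $\nu<H$ and $w_{\nu+1}=i+1$, so $S_{\nu+1}\le\mu S_\nu+O(\sqrt{S_\nu})$. For a suitable constant $C_2$ this implies
\[
\sqrt{S_{\nu+1}}+C_2\le\sqrt\mu\,\bigl(\sqrt{S_\nu}+C_2\bigr).
\]
Take $C=C_1(1+C_2)^2$. By induction on $\nu=r_0,\dots,r$ we obtain $\nu\le H$ and
\[
\sqrt{S_\nu}+C_2\le\mu^{(\nu-r_0)/2}\bigl(\sqrt{S_{r_0}}+C_2\bigr)\le\sqrt{B/C_1}.
\]
This proves the first claim. For~\eqref{eq:growth}, take the largest admissible $r$. If there is none, use $H\ge r_0$.
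\end{proof}

We now prove~\eqref{eq:goal}. Note that $\Lambda(L,k)=\log K+\log_{3/2}(M/K)\pm O(1)$ and $\Lambda(L,k)\le\log_{3/2}M$.

Let $r_1:=\max\{0,\lfloor\log(K/(C\xi_1))\rfloor\}$. Lemmas~\ref{lem:first} and~\ref{lem:growth}, with $\alpha=1$, $B=K$, and $r_0=0$, give $H\ge r_1$ and $X_{r_1}\le K$. By Jensen's inequality,
\begin{equation}\label{eq:r1}
\rho+\E r_1\ge\log K+\rho-\log(1+\rho)-O(1)\ge\log K-O(1).
\end{equation}
If $k\ge L$, then $K=M$ and we are done. So let $k<L$. Then $\log k\le2K$ and $\E\xi_2=O(\gamma+K)$. By Lemma~\ref{lem:second}, we may use~\eqref{eq:growth} with $\alpha=2$, $B=M$, and $\xi=\xi_2$.

\paragraph{Case 1: $\gamma\le K$.}
Take $r_0=r_1$. Then $\E[X_{r_0}+\xi_2]=O(K)$, and Jensen's inequality gives
\[
\E H\ge\E r_1+\log_{3/2}(M/K)-O(1).
\]
Together with~\eqref{eq:r1}, this is~\eqref{eq:goal}.

\paragraph{Case 2: $\gamma>K$.}
Here the queries spent up to scale $i^*$ pay for the larger error term. Take $r_0=H_{i^*}$. The first $r_0$ hits have order at most $1+\log Q_{i^*}$, so
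\[
X_{r_0}+\xi_2\le(1+3H_{i^*})\,(1+\log Q_{i^*})\,\xi_2 .
\]
Each of the three factors has expectation $O(\gamma)$. For the second one, this holds because $\E\log Q_{i^*}\le i^*+\log(k+\gamma)=O(\gamma)$ by~\eqref{eq:duration} and~\eqref{eq:gamma}. Applying Jensen's inequality to the logarithm of each factor, and using $\rho+\E H_{i^*}=\gamma$, we obtain
\[
\rho+\E H\ge\gamma+\log_{3/2}M-O(\log(2\gamma))\ge\log_{3/2}M-O(1).
\]
This again gives~\eqref{eq:goal}, and Lemma~\ref{lem:main} is proved.\qed

\subsection{Concluding the Proof of Theorem~\ref{thm:lower}}

By Lemma~\ref{lem:fresh}, the full game has $n(k-1)/2$ fresh queries in expectation. This suffices for $n<8$. For $n\ge8$, let $L$ be the largest power of two not exceeding $n^{1/3}$. Then $\Lambda(L,k)=\Lambda(n,k)\pm O(1)$.

Consider the blocks $\{b+1,\dots,b+L\}$ for all multiples $b\ge0$ of $L$ with $n-b\ge2L^2$. They cover all but at most $2n^{2/3}$ indices. Fix a block and condition on $\lambda_1,\dots,\lambda_b$. Queries of score less than $b$ then have known answers. The other queries up to time $\sigma_{b+L}$, restricted to the $N=n-b$ remaining positions, form a deterministic strategy for the block game. Its repeats and hits are repeats and hits of the full game with scores in $\{b,\dots,b+L-1\}$, so different blocks contribute different queries. By Lemma~\ref{lem:main}, the expected number of queries is at least
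\[
\tfrac12n(k-1)+\bigl(n-O(n^{2/3})\bigr)\Lambda(n,k)-O(n)=\tfrac12kn+n\Lambda(n,k)-O(n).
\]
This proves Theorem~\ref{thm:lower}.\qed

\medskip
The same decomposition shows that allowing errors does not help in the binary game.

\begin{corollary}\label{cor:mc}
Let $k=2$. There is a constant $C$ such that the following holds for all large $n$.
\begin{enumerate}
\item[(i)] A strategy that asks at most $n\log_{3/2}\log n-Cn$ queries finds $z$ with probability at most $e^{-\sqrt n}$ on a uniformly random secret.
\item[(ii)] For every $\eps\in(0,1)$, some strategy with at most $n\log_{3/2}\log n+Cn/\eps$ queries identifies every secret with probability at least $1-\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), fix the random choices. Append the guess for $z$ as a query, and continue by binary search if it is wrong. Let $Q=\lceil L\log^2n\rceil$, and let $Y_b$ be the minimum of $Q$ and the length of the block game for $\{b+1,\dots,b+L\}$. This variable is determined by $\lambda_1,\dots,\lambda_{b+L}$.

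Modify the block strategy so that after $Q$ queries it finishes the block by binary search, using $O(L\log n)$ queries. The modified strategy asks at most $(1+O(1/\log n))Y_b$ queries. Lemma~\ref{lem:main} therefore gives
\[
\E[Y_b\mid\lambda_1,\dots,\lambda_b]\ge L\bigl(\log_{3/2}\log n-O(1)\bigr).
\]
There are at most $n/L$ blocks, and $0\le Y_b\le Q$. By the Azuma--Hoeffding inequality, $\sum_bY_b$ is more than $n$ below the sum of these conditional expectations with probability at most $\exp(-\Omega(nL/Q^2))\le e^{-\sqrt n}$. Since at least $\sum_bY_b$ queries are asked until $z$ is queried, (i) follows.

For (ii), the strategy of Section~\ref{sec:upper} has at most $nh$ positive shared tests and, for $k=2$, an expected number of $O(n)$ other queries. Apply Markov's inequality to the latter.
\end{proof}

\end{document}
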